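\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rank}{\underline{\operatorname{rank}}\,}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\wt}{\widetilde{\theta}}

\begin{document}
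\title[Bricks over GLS algebras and the dual root system]
{Bricks over Geiss-Leclerc-Schr\"oer algebras and a Kac theorem for the dual root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $\Pi$ be the algebras that Geiss-Leclerc-Schr\"oer attach to a symmetrizable Cartan matrix $C$, a symmetrizer and an orientation. We show that the dimension vector of any brick over $H$ or $\Pi$ is a positive root of the transposed matrix $C^T$, and that every indivisible positive root, real or imaginary, is attained over $\Pi$. We determine the dimension vectors of all semistable $H$-modules and prove that they satisfy saturation. It follows that the indivisible dimension vectors of stable $H$-modules are exactly the indivisible Schur roots of $C^T$. The results hold for all types and symmetrizers, over any algebraically closed field. As an application, we obtain a class of locally free modules whose rank vectors are always roots of $C$.
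\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a symmetrizable Cartan matrix with a symmetrizer $D$ and an acyclic orientation $\Omega$. Geiss-Leclerc-Schr\"oer \cite{GLS1} associate to these data a finite dimensional algebra $H=H(C,D,\Omega)$ and a generalized preprojective algebra $\Pi=\Pi(C,D)$. Unlike species, these algebras realize the non-symmetric types over an algebraically closed field. One of the aims of their theory is to extend Kac's Theorem \cite{K1,K2} on quiver representations and root systems to this setting.

They proposed that the positive roots of $C$ are the rank vectors of the $\tau$-locally free $H$-modules \cite[Conjecture 5.3]{GLS2}. This is true in Dynkin type \cite{GLS1}, and Huang-Lin-Su \cite{HLS} prove it in type $\widetilde{C}$ for the minimal symmetrizer. It is false in general: Lin-Su \cite{LS} construct $\tau$-locally free modules of affine type whose rank vectors are not roots. Dong-Lin-Lu-Ruan \cite{DLLR} list the extra vectors for the representation-tame algebras of affine type.

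A second link with root systems appears in \cite{GLS6}. There the left finite bricks of $H$ are parametrized, through their dimension vectors, by the real Schur roots of the transposed matrix $C^T$. These bricks are the ones attached to rigid locally free modules, so the result does not reach imaginary roots. Beyond it, Pfeifer \cite{P} classifies the stable modules in type $\widetilde{BC}_1$ and constructs a family of stable modules in each affine type. The difficulty is that a brick need not be locally free. It then has infinite projective dimension, so that the Euler form of $H$ gives no control over its homomorphisms and extensions.

In this paper we show that the second link extends to all bricks and to imaginary roots, in every type. The ground field is algebraically closed of arbitrary characteristic. A {\em brick} is a finite dimensional module whose endomorphisms are scalars. We write $\Delta^\vee_+$ for the set of positive roots of $C^T$. A linear form $\theta$ on $\R^n$ is {\em generic for $d$} if the integer vectors on which it vanishes are exactly those proportional to $d$. Note that $H$ is a quotient of $\Pi$.

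\vspace{2mm}\noindent
{\bf Theorem A} (Theorems \ref{thm:root} and \ref{thm:Pi}) {\em The dimension vector of every brick over $\Pi$, and hence over $H$, lies in $\Delta^\vee_+$. Conversely, let $d\in\Delta^\vee_+$.
\begin{itemize}
\item[(1)] If $d$ is indivisible and $\theta$ is generic for $d$, then there is a $\theta$-stable $\Pi$-module of dimension vector $d$.
\item[(2)] If $d$ is real, then this module is unique up to isomorphism.
\item[(3)] If $d$ is imaginary, then $\Pi$ has infinitely many bricks with a common dimension vector proportional to $d$.
\end{itemize}}

\vspace{1mm}
For $H$ the orientation matters. To each nonzero $d\in\N^n$ we attach a rational polyhedral cone $\Sigma(d)\subseteq d^\perp$. It is defined in terms of an ordinary quiver, the unfolding of $(C,D,\Omega)$, and it depends only on the ray through $d$ (Definition \ref{def:Sigma}). We call $d\in\Delta^\vee_+$ a {\em Schur root} if $\Sigma(d)$ spans $d^\perp$.

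\vspace{2mm}\noindent
{\bf Theorem B} (Theorem \ref{thm:ss}) {\em For $0\neq d\in\N^n$ and any linear form $\theta$, the following are equivalent.
\begin{itemize}
\item[(1)] There is a $\theta$-semistable $H$-module of dimension vector $d$.
\item[(2)] There is a $\theta$-semistable $H$-module of dimension vector $md$ for some $m\geq1$.
\item[(3)] $\theta\in\Sigma(d)$.
\end{itemize}}

\vspace{1mm}
This describes the whole wall-and-chamber structure of $H$. The equivalence of (1) and (2) extends a well known saturation property of quiver representations \cite{Sc,DW}.

\vspace{2mm}\noindent
{\bf Theorem C} (Theorems \ref{thm:real} and \ref{thm:H}) {\em The dimension vector of every stable $H$-module is a Schur root, and every indivisible Schur root arises in this way. Moreover,
\begin{itemize}
\item[(1)] a brick over $H$ whose dimension vector is a real root is left finite, and it is determined by its dimension vector;
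\item[(2)] if $d$ is an imaginary Schur root and $\theta\in\Sigma(d)$ is generic for $d$, then there are infinitely many $\theta$-stable $H$-modules with a common dimension vector proportional to $d$.
\end{itemize}}

\vspace{1mm}\noindent
{\bf Corollary D} (Corollary \ref{cor:rank}) {\em Let $M$ be an indecomposable locally free $H$-module that is filtered by copies of one brick. Then $\rank M$ is a positive root of $C$. If this root is real, then $M$ is rigid and $\tau$-locally free.}

\vspace{2mm}
We do not determine which proper multiples of an imaginary root are attained. Nor do we show that the dimension vector of a brick over $H$ is a Schur root when it is imaginary and the brick is not stable. The problem of listing the rank vectors of all $\tau$-locally free modules is not addressed.

Several ideas in the proofs come from earlier work. Reflecting bricks down to a simple module is the method of Dana-Speyer-Thomas \cite{DST} for preprojective algebras of species. The behaviour of stability under reflection functors is known for ordinary preprojective algebras \cite{SY,BKT}. The view of $H$ as a degeneration of a hereditary algebra is due to \cite{GLS6}, and the unfolded quiver is used in \cite{P}. The induction on extremal rays in Proposition \ref{prop:compare} is modelled on Asai's description of the walls of a path algebra \cite{As}. Here it replaces the missing Euler form by reducing the comparison with the unfolded quiver to rank two. Saturation then follows from an exchange argument (Proposition \ref{prop:sat}).

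Section 2 fixes the notation and treats reflection functors. In Section 3 we prove that dimension vectors of bricks are roots, and we study the real case. In Section 4 we compare $H$ and $\Pi$ with the unfolded quiver and complete the proofs of Theorems A, B and C. Section 5 contains Corollary D and an example in type $\widetilde{C}$.

\section{Basic notions and facts on the algebras $H$ and $\Pi$}

Throughout, $K$ is an algebraically closed field and modules are finite dimensional left modules. We fix an $n\times n$ Cartan matrix $C=(c_{ij})$ and a symmetrizer $D=\operatorname{diag}(c_1,\dots,c_n)$, so that $c_ic_{ij}=c_jc_{ji}$. When $c_{ij}<0$ we put
$$g_{ij}=\gcd(|c_{ij}|,|c_{ji}|),\qquad f_{ij}=|c_{ij}|/g_{ij},\qquad k_{ij}=\gcd(c_i,c_j).$$
Then $c_i=k_{ij}f_{ji}$.

\subsection{The dual root system}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. Define a symmetric bilinear form and reflections by
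$$(e_i,e_j)=c_{ji}/c_i,\qquad r_i(x)=x-c_i(e_i,x)e_i .$$
Thus $r_i(e_j)=e_j-c_{ji}e_i$, and the $r_i$ generate the Weyl group of $C^T$. The {\em fundamental set} consists of the nonzero $d\in\N^n$ with connected support and $(d,e_i)\leq 0$ for all $i$. The real roots are the Weyl group translates of the $e_i$; they are indivisible. The positive imaginary roots are the translates of the vectors in the fundamental set \cite[Chapter 5]{K3}. In particular $(d,d)\leq0$ if $d$ is imaginary.

\subsection{The algebras}

An {\em orientation} $\Omega$ contains exactly one of $(i,j)$ and $(j,i)$ whenever $c_{ij}<0$, and has no oriented cycles. Put $\operatorname{sgn}(i,j)=1$ if $(i,j)\in\Omega$, and $\operatorname{sgn}(i,j)=-1$ if $(j,i)\in\Omega$.

Consider the quiver with vertices $1,\dots,n$, a loop $\varepsilon_i$ at each vertex, and arrows $\alpha_{ij}^{(g)}:j\to i$ for $c_{ij}<0$ and $1\leq g\leq g_{ij}$. The algebra $\Pi$ is its path algebra modulo the relations
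\begin{itemize}
\item[(P1)] $\varepsilon_i^{c_i}=0$;
\item[(P2)] $\varepsilon_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\varepsilon_j^{f_{ij}}$;
\item[(P3)] $\sum_{j,g}\sum_{f=0}^{f_{ji}-1}\operatorname{sgn}(i,j)\,\varepsilon_i^{f}\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}\varepsilon_i^{f_{ji}-1-f}=0$ for each $i$.
\end{itemize}
The algebra $H=H(C,D,\Omega)$ is the quotient of $\Pi$ by the arrows $\alpha_{ij}^{(g)}$ with $(i,j)\notin\Omega$. In the same way, $H(C,D,\Omega')$ is a quotient of $\Pi$ for every other orientation $\Omega'$. If $D$ is the identity, these are the usual preprojective and path algebras.

Let $H_i=K[\varepsilon_i]/(\varepsilon_i^{c_i})$, and let $S_i$ be the one-dimensional module at $i$. A module $M$ is {\em locally free} if each $M_i$ is free over $H_i$. In that case $\dv M=D\,\rank M$. Locally free $H$-modules have projective dimension at most one \cite[Theorem 1.2]{GLS1}. An indecomposable $H$-module $M$ is {\em $\tau$-locally free} if $\tau^kM$ is locally free for all $k\in\Z$.

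\subsection{Semistable modules}

A {\em weight} is a linear form $\theta$ on $\R^n$. We write $\theta_i=\theta(e_i)$ and $\theta(M)=\theta(\dv M)$, and $d^\perp$ denotes the space of weights vanishing on $d$. Following King \cite{Ki}, $M$ is {\em $\theta$-semistable} if $\theta(M)=0$ and $\theta(X)\leq0$ for all submodules $X$. A nonzero such module is {\em $\theta$-stable} if the inequality is strict for $0\neq X\neq M$, and we call it {\em stable} if it is $\theta$-stable for some $\theta$.

The $\theta$-semistable modules form an abelian category. Its simple objects are the $\theta$-stable modules, and these are bricks. Two semistable modules are {\em $S$-equivalent} if they have the same stable factors. For modules of a fixed dimension vector, these notions depend only on the signs of $\theta$ on finitely many integer vectors. So $\theta$ may then be replaced by an integral weight.

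\subsection{Reflection functors}

We recall the following from \cite[Sections 5 and 9.1]{GLS1}. The $H_i$-$H_j$-bimodule ${}_iH_j$ generated by the arrows $\alpha_{ij}^{(g)}$ is free of rank $|c_{ij}|$ on the left and of rank $|c_{ji}|$ on the right. For a $\Pi$-module $M$ put $\widetilde M_i=\bigoplus_j{}_iH_j\otimes_{H_j}M_j$. The arrows at $i$ are encoded by two $H_i$-linear maps
$$M_i\xrightarrow{\ \out\ }\widetilde M_i\xrightarrow{\ \inn\ }M_i,$$
and (P3) at $i$ says that $\inn\circ\out=0$. The relations at the other vertices involve these maps only through $\varphi=\out\circ\inn$. A family of $H_j$-submodules $X_j\subseteq M_j$ is stable under the arrows at $i$ if and only if $\inn(\widetilde X_i)\subseteq X_i$ and $\out(X_i)\subseteq\widetilde X_i$.

Let $\mathcal T_i$ be the category of modules for which $\inn$ is surjective, that is, $\Hom(M,S_i)=0$. Let $\mathcal S_i$ be the category of modules for which $\out$ is injective, that is, $\Hom(S_i,M)=0$. Both are closed under extensions. An object of either category amounts to the data away from $i$, the map $\varphi$, and an $H_i$-submodule $U$ with
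$$\operatorname{im}\varphi\subseteq U\subseteq\ker\varphi .$$
In $\mathcal T_i$ one has $M_i=\widetilde M_i/U$, and in $\mathcal S_i$ one has $M_i=U$. Passing from one description to the other gives mutually inverse equivalences
$$F_i^+:\mathcal T_i\longrightarrow\mathcal S_i,\qquad F_i^-:\mathcal S_i\longrightarrow\mathcal T_i .$$

\begin{lem}\label{lem:refl}
The functors $F_i^\pm$ have the following properties on these categories.
\begin{itemize}
\item[(1)] They are exact, they preserve local freeness, and $\dv F_i^\pm M=r_i(\dv M)$.
\item[(2)] If $i$ is a sink (resp. source) of $\Omega$, then $F_i^+$ (resp. $F_i^-$) sends $H$-modules to modules over $H(C,D,s_i\Omega)$, where $s_i\Omega$ is obtained by reversing the arrows at $i$.
\item[(3)] If $\theta_i<0$ (resp. $\theta_i>0$), then $F_i^+$ (resp. $F_i^-$) is an exact equivalence from the $\theta$-semistable modules to the $\theta r_i$-semistable modules.
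\end{itemize}
\end{lem}

\begin{proof}
Since the bimodules are free on the right, $M\mapsto\widetilde M_i$ is exact and $\dim\widetilde M_i=\sum_{j\neq i}|c_{ji}|\dim M_j$. This gives exactness and the dimension formula. If $M$ is locally free, then $\widetilde M_i$ is free. As $H_i$ is local and self-injective, $U$ is then free if and only if $\widetilde M_i/U$ is free. This proves (1). In the situation of (2) we have $\varphi=0$, and the claim follows.

For (3), suppose first that $\theta_i>0$ and that $M$ is $\theta$-semistable. Then $M\in\mathcal S_i$. Let $X'$ be a submodule of $F_i^-M$. Put $X_j=X'_j$ for $j\neq i$ and $X_i=U\cap\widetilde X_i$. Since $\varphi(\widetilde X_i)\subseteq\widetilde X_i$, this defines a submodule $X$ of $M$. The space $X_i'$ contains $\widetilde X_i/X_i$, so $\dv X'=r_i(\dv X)+te_i$ with $t\geq0$. Hence $\theta r_i(X')=\theta(X)-t\theta_i\leq0$.

Suppose next that $\theta_i<0$, so that a $\theta$-semistable module $M$ lies in $\mathcal T_i$. Let $X'$ be a submodule of $F_i^+M$. Put $X_j=X'_j$ for $j\neq i$ and $X_i=\inn(\widetilde X_i)$. Again $X$ is a submodule of $M$. Now $X'_i\subseteq U\cap\widetilde X_i$, so $\dv X'=r_i(\dv X)-te_i$ with $t\geq0$. Hence $\theta r_i(X')=\theta(X)+t\theta_i\leq0$.

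Since $\theta r_i(e_i)=-\theta_i$, the two cases together prove (3).
\end{proof}

\section{Bricks and the dual root system}

\subsection{Dimension vectors of bricks}

\begin{thm}\label{thm:root}
Let $B$ be a brick over $\Pi$. Then $\dv B\in\Delta^\vee_+$. If $\dv B$ is real, then a sequence of functors $F_i^\pm$, each applied within its domain, takes $B$ to some $S_j$.
\end{thm}

\begin{proof}
We use induction on $\dim B$, and may assume that $B$ is not one-dimensional. Put $d=\dv B$. The support of $d$ is connected because $B$ is indecomposable. If $(d,e_i)\leq0$ for all $i$, then $d$ lies in the fundamental set and is an imaginary root.

Otherwise choose $i$ with $(d,e_i)>0$. The module $S_i$ cannot be both a quotient and a submodule of $B$, since this would give a nonzero endomorphism that is not invertible. So $B$ lies in $\mathcal T_i$ or in $\mathcal S_i$. The corresponding functor sends $B$ to a brick of the smaller dimension vector $r_i(d)$, and both claims follow by induction.
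\end{proof}

\subsection{Real roots}

For a brick $B$, denote by $\Filt(B)$ the category of $\Pi$-modules having a filtration with all factors isomorphic to $B$. A brick over $H$ is {\em left finite} if the torsion class it generates is functorially finite. By \cite[Theorem 4.1]{DIJ}, the left finite bricks are the modules $X/\operatorname{rad}(\End X)X$ with $X$ indecomposable and $\tau$-rigid.

\begin{thm}\label{thm:real}
Let $B$ be a brick over $H$ such that $\dv B$ is a real root.
\begin{itemize}
\item[(1)] Up to isomorphism, $\Filt(B)$ contains exactly one indecomposable locally free module $\widehat B$. It is a rigid, $\tau$-locally free $H$-module, and $\rank\widehat B$ is a real root of $C$.
\item[(2)] The brick $B$ is left finite, and it is the only brick over $H$ with its dimension vector.
\end{itemize}
\end{thm}

\begin{proof}
Choose a sequence of reflection functors taking $B$ to $S_j$. The categories $\mathcal T_i$ and $\mathcal S_i$ are closed under extensions and the functors are exact. So the sequence gives an exact equivalence
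$$\Filt(B)\simeq\Filt(S_j)=H_j\textup{-mod},$$
which preserves local freeness in both directions. Hence the only indecomposable locally free object of $\Filt(B)$ is the module $\widehat B$ corresponding to $H_j$. It has no self-extensions over $\Pi$, its endomorphism ring is $H_j$, and $\widehat B/\operatorname{rad}(\End\widehat B)\widehat B\cong B$. The simple reflections $s_i$ of $C$ satisfy $Ds_i=r_iD$. So $\rank\widehat B$ is a Weyl group translate of $\rank H_j$, and is a real root of $C$.

It remains to see that $\widehat B$ is an $H$-module. Grade $\Pi$ by giving degree $1$ to the arrows $\alpha_{ij}^{(g)}$ with $(i,j)\notin\Omega$, and degree $0$ to all other arrows and loops. For a graded module $M$, grade $\widetilde M_i$ so that $\inn$ has degree $0$. Then $\out$ and $\varphi$ have degree $1$, and $U$ is a graded submodule of $\widetilde M_i$. Give $\widetilde M_i/U$ the induced grading, and $U$ the induced grading shifted so that its inclusion has degree $1$. In this way $F_i^+$ and $F_i^-$ become mutually inverse exact functors on graded modules.

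Regard $B$ as concentrated in degree $0$. Its image $S_j$ is concentrated in some degree $m$. Place $H_j$ in degree $m$; it has a graded filtration by copies of this $S_j$. Applying the inverse functors, we obtain a grading of $\widehat B$ and a graded filtration by copies of $B$ in degree $0$. So $\widehat B$ is concentrated in degree $0$, and the arrows of degree $1$ annihilate it.

Thus $\widehat B$ is an indecomposable rigid locally free $H$-module. It is $\tau$-locally free by \cite[Proposition 11.4]{GLS1}. It is $\tau$-rigid because its projective dimension is at most one, and so $B$ is left finite. Finally, left finite bricks over $H$ are determined by their dimension vectors \cite{GLS6}.
\end{proof}

\section{The unfolded quiver and semistable modules}

Let $c$ be the least common multiple of the $c_i$. Fix a complete discrete valuation ring $R$ of characteristic zero, with residue field $K$ and uniformizer $\varpi$, which contains a primitive $c$-th root of unity $\zeta$. One can take $K[[\varpi]]$ if $\operatorname{char}K=0$, and the Witt ring $W(K)$ with $\zeta$ adjoined otherwise. Let $L$ be an algebraic closure of the fraction field of $R$.

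\subsection{The unfolded quiver}

The quiver $\wQ$ has the vertices $(i,a)$ with $a\in\Z/c_i$. It has $g_{ij}$ arrows $(j,b)\to(i,a)$ whenever $(i,j)\in\Omega$ and $a\equiv b\pmod{k_{ij}}$. It is acyclic, and has an automorphism $\sigma$ with $\sigma(i,a)=(i,a+1)$. Representations of $\wQ$ are taken over $L$. We write $\langle-,-\rangle$ for its Euler form and $(-,-)$ for the symmetrization.

Define $\pi:\Z^{\wQ_0}\to\Z^n$ by $\pi(\beta)_i=\sum_a\beta_{(i,a)}$, and put $\wt=\theta\pi$ for a weight $\theta$. Each vertex $(j,b)$ is joined to the vertices over $i\neq j$ by $|c_{ji}|$ arrows in total. Two facts follow directly.
\begin{itemize}
\item[(U1)] The simple reflections at the vertices $(i,a)$, for fixed $i$, commute. Their product $\widetilde s_i$ satisfies $\pi\widetilde s_i=r_i\pi$.
\item[(U2)] If $\beta$ is $\sigma$-invariant, then $(\beta,\gamma)=(\pi\beta,\pi\gamma)$ for all $\gamma$.
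\end{itemize}

We will use a theorem of Schofield \cite[Theorem 3.3]{Sc}. The general representation of dimension vector $\beta+\gamma$ has a subrepresentation of dimension vector $\beta$ if and only if $\Ext^1(X,Y)=0$ for some $X,Y$ of dimension vectors $\beta,\gamma$. Having such a subrepresentation is a closed condition, so in this case every representation has one.

\begin{defn}\label{def:Sigma}
For $0\neq d\in\N^n$, let $\Sigma(d)$ be the set of weights $\theta$ for which there is a nonzero $\wt$-semistable representation $X$ of $\wQ$ with $\pi(\dv X)\in\Q d$. A root $d\in\Delta^\vee_+$ is a {\em Schur root} if $\Sigma(d)$ spans $d^\perp$.
\end{defn}

If $D$ is the identity and $d$ is indivisible, this is the usual notion of a Schur root, by \cite[Theorem 6.1]{Sc} and \cite{Ki}.

\begin{lem}\label{lem:cone}
Let $\beta$ be a nonzero $\sigma$-invariant dimension vector with $\pi(\beta)\in\Q d$. Then $\theta\in\Sigma(d)$ if and only if the general representation of dimension vector $\beta$ is $\wt$-semistable. In particular, $\Sigma(d)$ is a convex rational polyhedral cone. Moreover $\Sigma(d)\cap\Sigma(d')\subseteq\Sigma(d+d')$.
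\end{lem}

\begin{proof}
Let $\theta\in\Sigma(d)$, with $X$ as in the definition. The representation $\bigoplus_{k=0}^{c-1}\sigma^kX$ is semistable, and its dimension vector is $\sigma$-invariant, hence proportional to $\beta$. So there is a semistable representation of dimension vector $m\beta$ for some $m\geq1$. Suppose that the general representation of dimension vector $\beta$ has a subrepresentation of dimension vector $\gamma$. By Schofield's theorem, every representation of dimension vector $m\beta$ has one of dimension vector $m\gamma$. Hence $\wt(\gamma)\leq0$.

The converse is clear. For the last claim, take a direct sum of suitable powers of two semistable representations.
\end{proof}

\begin{lem}\label{lem:fund}
Every $d$ in the fundamental set is a Schur root.
\end{lem}

\begin{proof}
Choose $\beta$ as in Lemma \ref{lem:cone}. The support of $d$ is connected, so $\sigma$ permutes the connected components of the support of $\beta$ transitively. Let $\gamma$ be the restriction of $\beta$ to one component. Then $\pi(\gamma)\in\Q d$, and by (U2) the vector $\gamma$ lies in the fundamental set of $\wQ$.

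By \cite{K1,K2}, either $\gamma$ is the dimension vector of a brick, or it is a multiple of the null root of a Euclidean subquiver. In the second case we replace $\gamma$ by that null root, which is the dimension vector of a brick. By \cite[Theorem 6.1]{Sc}, the general representation $X$ of dimension vector $\gamma$ is stable for $\langle\gamma,-\rangle-\langle-,\gamma\rangle$. On the support of $\gamma$, this form is a positive multiple of $\langle\beta,-\rangle-\langle-,\beta\rangle$. The latter is $\sigma$-invariant, so it equals $\wt$ for some $\theta\in d^\perp$. The representation $X$ remains stable for all weights in $d^\perp$ near $\theta$.
\end{proof}

The next proposition lets us choose a semistable representation lying over $d$ itself. Its dimension vector is usually not $\sigma$-invariant.

\begin{prop}\label{prop:sat}
If $\theta\in\Sigma(d)$, then there is a $\wt$-semistable representation $X$ of $\wQ$ with $\pi(\dv X)=d$.
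\end{prop}

\begin{proof}
For a representation $X$, let $h(X)$ be the maximum of $\wt$ on its subrepresentations. The sum of two subrepresentations attaining the maximum attains it as well. So there is a largest one, say $U(X)$. Among all $X$ with $\pi(\dv X)=d$, choose one for which the pair $(h(X),\dim U(X))$ is lexicographically minimal. We show that $h(X)=0$.

Put $U=U(X)$ and $V=X/U$. Then $\wt\geq0$ on the quotients of $U$, and $\wt<0$ on the nonzero subrepresentations of $V$. As $\wt$ is $\sigma$-invariant, the second property holds for every $\sigma^kV$. Hence $\Hom(U,\sigma^kV)=0$. Moreover $X_k=U\oplus\sigma^kV$ satisfies
$$\pi(\dv X_k)=d,\qquad h(X_k)=h(X),\qquad U(X_k)=U.$$

Let $Y$ be a general representation with $\dv Y=\dv X_k$. Then $X_k$ has a subrepresentation $U'$ with $\dv U'=\dv U(Y)$. So $h(Y)\leq h(X)$. By minimality, $h(Y)=h(X)$ and $\dim U'\geq\dim U$. The equality gives $U'\subseteq U$, and so $U'=U$. Thus $Y$ has a subrepresentation of dimension vector $\dv U$. Schofield's theorem now gives $\langle\dv U,\dv\sigma^kV\rangle\geq0$. Since $\Hom(U,\sigma^kV)=0$, we conclude that $\Ext^1(U,\sigma^kV)=0$.

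This holds for every $k$, and so
$$\Ext^1\Big(\bigoplus_{k=0}^{c-1}\sigma^kU,\ \bigoplus_{k=0}^{c-1}\sigma^kV\Big)=0 .$$
Therefore the general representation of dimension vector $\beta=\sum_{k=0}^{c-1}\sigma^k\dv X$ has a subrepresentation on which $\wt$ takes the value $c\,h(X)$. That representation is semistable by Lemma \ref{lem:cone}. Hence $h(X)=0$.
\end{proof}

\begin{lem}\label{lem:lift}
Every $d\in\Delta^\vee_+$ is of the form $\pi(\beta)$ for a positive root $\beta$ of $\wQ$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the complex Kac-Moody algebra of $\wQ$, graded by $\Z^n$ through $\pi$. Let $x_i,y_i,h_i$ be the sums over $a$ of its Chevalley generators at the vertices $(i,a)$. They satisfy
$$[h_i,h_j]=0,\quad [x_i,y_j]=\delta_{ij}h_i,\quad [h_i,x_j]=c_{ji}x_j,\quad [h_i,y_j]=-c_{ji}y_j .$$
Let $\mathfrak f$ be the Lie algebra with this presentation. The derived Kac-Moody algebra of $C^T$ is the quotient of $\mathfrak f$ by the largest graded ideal that is zero in degree $0$ \cite[Section 1.5]{K3}.

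The kernel of $\mathfrak f\to\mathfrak g$ is a graded ideal that vanishes in the degrees $e_i$. So its part in positive degrees is itself an ideal, and maps to zero in the Kac-Moody algebra of $C^T$. As $d$ is a root, the image of $\mathfrak f_d$ in $\mathfrak g$ is nonzero. Hence $\mathfrak g$ has a root $\beta$ with $\pi(\beta)=d$.
\end{proof}

\subsection{Specialization}

Define $R$-algebras $\Pi_R$ and $H_R$ in the same way as $\Pi$ and $H$, with (P1) replaced by $\varepsilon_i^{c_i}=\varpi^c$. Reduction modulo $\varpi$ gives back $\Pi$ and $H$.

\begin{lem}\label{lem:generic}
The algebras $L\otimes_RH_R$ and $L\otimes_R\Pi_R$ are isomorphic to the path algebra and the preprojective algebra of $\wQ$, respectively. Dimension vectors correspond under $\pi$.
\end{lem}

\begin{proof}
The polynomial $t^{c_i}-\varpi^c$ has the distinct roots $\lambda_{i,a}=(\zeta^a\varpi)^{c/c_i}$, where $a\in\Z/c_i$. So over $L$ the idempotent at $i$ splits into the eigenprojections of $\varepsilon_i$. We have $\lambda_{i,a}^{f_{ji}}=(\zeta^a\varpi)^{c/k_{ij}}$. Hence (P2) says that the component of $\alpha_{ij}^{(g)}$ from $(j,b)$ to $(i,a)$ vanishes unless $a\equiv b\pmod{k_{ij}}$. This proves the claim for $H_R$.

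In (P3), a path $(i,a')\to(j,b)\to(i,a)$ has the coefficient
$$\operatorname{sgn}(i,j)\sum_{f=0}^{f_{ji}-1}\lambda_{i,a}^{f}\lambda_{i,a'}^{f_{ji}-1-f}.$$
For $a\neq a'$ this is zero, because $\lambda_{i,a}^{f_{ji}}=\lambda_{i,a'}^{f_{ji}}$. For $a=a'$ it equals $\operatorname{sgn}(i,j)\,c_i\lambda_{i,a}^{-1}\mu$, where $\mu=\lambda_{i,a}^{f_{ji}}/k_{ij}$. The scalar $\mu$ is the same at both ends of the edge. After absorbing it into the reversed arrow, (P3) becomes the usual preprojective relation.
\end{proof}

\begin{prop}\label{prop:spec}
Let $\beta$ be a dimension vector for $\wQ$, and put $d=\pi(\beta)$.
\begin{itemize}
\item[(1)] If $\wQ$ (resp. its preprojective algebra) has a $\wt$-semistable representation of dimension vector $\beta$, then $H$ (resp. $\Pi$) has a $\theta$-semistable module of dimension vector $d$.
\item[(2)] If $\wQ$ has infinitely many $S$-equivalence classes of $\wt$-semistable representations of dimension vector $\beta$, then $H$ has infinitely many $S$-equivalence classes of $\theta$-semistable modules of dimension vector $d$.
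\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\theta$ is integral. Let $\Lambda$ be $H_R$ or $\Pi_R$. Its representations of dimension vector $d$ form an affine $R$-scheme of finite type, on which $\prod_i\operatorname{GL}_{d_i}$ acts. By Seshadri's invariant theory over $R$ \cite{Se}, King's construction \cite{Ki} gives a projective morphism $\mathcal M\to\mathcal M_0$ of $R$-schemes of finite type. Over $K$ or $L$, the points of $\mathcal M$ are the $S$-equivalence classes of $\theta$-semistable modules. The points of the affine quotient $\mathcal M_0$ are the semisimple modules, and the morphism is semisimplification.

(1) By Lemma \ref{lem:generic}, the given representation is a $\theta$-semistable $\Lambda$-module over $L$ in which the $\varepsilon_i$ are diagonal matrices over $R$. Its entries lie in a finite extension of the fraction field of $R$. Let $R'$ be the valuation ring of that extension; its residue field is $K$. Multiplying all the $\alpha_{ij}^{(g)}$ by one power of $\varpi$ changes neither the relations nor the submodules. So we may assume that all entries lie in $R'$.

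We now have an $R'$-point of $\mathcal M_0$ whose generic point lifts to $\mathcal M$. By properness it lifts to an $R'$-point of $\mathcal M$. In particular $\mathcal M$ has a $K$-point.

(2) Let the $\varepsilon_i$ act diagonally, with $\lambda_{i,a}$ of multiplicity $\beta_{(i,a)}$, and let all other arrows act by zero. This defines a section $\Spec R\to\mathcal M_0$. The pullback $\mathcal N$ of $\mathcal M$ along it is projective over $R$. Since $\wQ$ is acyclic, every semistable representation of dimension vector $\beta$ gives an $L$-point of $\mathcal N$. So the generic fibre of $\mathcal N$ has positive dimension. By upper semicontinuity of fibre dimension, the closed fibre has positive dimension too.
\end{proof}

\subsection{Semistable $H$-modules}

We now pass in the opposite direction, from $H$ to $\wQ$. The proof does not require the module to deform to the generic fibre.

\begin{prop}\label{prop:compare}
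If $M$ is a nonzero $\theta$-semistable $H$-module, then $\theta\in\Sigma(\dv M)$.
\end{prop}

\begin{proof}
We use induction on $\dim M$, for all $(C,D,\Omega)$ at once. Put $d=\dv M$. Both the hypothesis and the conclusion involve only the support of $d$. So we may assume that all $d_i$ are positive.

Case I: $M$ is not $\theta$-stable. Then $M$ is an extension of two smaller $\theta$-semistable modules. The claim follows by induction from the last part of Lemma \ref{lem:cone}.

In the remaining cases $M$ is $\theta$-stable. If $n=1$, then $\theta=0$ and there is nothing to prove.

Case II: $n\geq3$. Let $\Theta$ be the set of weights for which $M$ is semistable. It is the cone in $d^\perp$ cut out by the finitely many inequalities $\eta(X)\leq0$, where $X$ runs through the nonzero proper submodules of $M$. They are all strict at $\theta$, so $\dim\Theta=n-1\geq2$.

If $\eta$ and $-\eta$ both lie in $\Theta$, then $\eta$ vanishes on all submodules of $M$. It then vanishes on all composition factors, so $\eta=0$. Hence $\Theta$ contains no line and is generated by its extremal rays.

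Since $\dim\Theta\geq2$, a weight $\eta$ on an extremal ray lies on the boundary of $\Theta$ in $d^\perp$. So $M$ is $\eta$-semistable but not $\eta$-stable, and Case I gives $\eta\in\Sigma(d)$. As $\Sigma(d)$ is a convex cone, it contains $\Theta$.

Case III: $n=2$. The two vertices are adjacent because $M$ is indecomposable. By stability, $\theta$ is negative at the sink and positive at the source.

Suppose that $d$ lies in the fundamental set. By Lemma \ref{lem:fund}, $\Sigma(d)$ contains a nonzero weight $\eta$ on the line $d^\perp$. In any representation of $\wQ$, the spaces over the sink form a subrepresentation. So $\eta$ is also negative at the sink, and $\theta$ is a positive multiple of $\eta$.

Otherwise $(d,e_i)>0$ for some $i$. Apply $F_i^+$ if $i$ is the sink and $F_i^-$ if it is the source. By Lemma \ref{lem:refl}, the result is a $\theta r_i$-semistable module over $H(C,D,s_i\Omega)$ of the smaller dimension vector $r_i(d)$. By induction, the unfolded quiver of $s_i\Omega$ has a nonzero $\theta r_i\pi$-semistable representation lying over a multiple of $r_i(d)$.

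Reflect this representation at all the vertices $(i,a)$. They are pairwise non-adjacent, and the weight at each of them is $-\theta_i$. So Lemma \ref{lem:refl} applies, with the identity symmetrizer and the field $L$. By (U1) we obtain a $\wt$-semistable representation of $\wQ$ lying over a multiple of $d$.
\end{proof}

\begin{thm}\label{thm:ss}
For $0\neq d\in\N^n$ and a weight $\theta$, the following are equivalent.
\begin{itemize}
\item[(1)] There is a $\theta$-semistable $H$-module of dimension vector $d$.
\item[(2)] There is a $\theta$-semistable $H$-module of dimension vector $md$ for some $m\geq1$.
\item[(3)] $\theta\in\Sigma(d)$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Proposition \ref{prop:compare} shows that (2) implies (3). Propositions \ref{prop:sat} and \ref{prop:spec} (1) show that (3) implies (1).
\end{proof}

\subsection{Stable modules}

Observe that if $d$ is indivisible and $\theta$ is generic for $d$, then every $\theta$-semistable module of dimension vector $d$ is $\theta$-stable. The weights that are generic for $d$ are dense in $d^\perp$. So $\Sigma(d)$ contains such weights when $d$ is a Schur root.

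\begin{thm}\label{thm:H}
The dimension vector of a stable $H$-module is a Schur root. Conversely, let $d$ be a Schur root and let $\theta\in\Sigma(d)$ be generic for $d$.
\begin{itemize}
\item[(1)] If $d$ is indivisible, then there is a $\theta$-stable $H$-module of dimension vector $d$.
\item[(2)] If $d$ is imaginary, then there are infinitely many pairwise non-isomorphic $\theta$-stable $H$-modules with a common dimension vector in $\Q d$.
\end{itemize}
\end{thm}

\begin{proof}
A stable module $M$ is a brick, so $\dv M\in\Delta^\vee_+$ by Theorem \ref{thm:root}. It is stable for a nonempty open set of weights in $(\dv M)^\perp$. These weights lie in $\Sigma(\dv M)$ by Proposition \ref{prop:compare}, so $\dv M$ is a Schur root. Part (1) follows from Theorem \ref{thm:ss}.

For (2), choose a $\wt$-stable representation $X$ of $\wQ$. One exists because $\theta\in\Sigma(d)$, and $\pi(\dv X)\in\Q d$ because $\theta$ is generic for $d$. Let $X_1,\dots,X_r$ represent the isomorphism classes of the $\sigma^kX$, and put $\beta=\sum_l\dv X_l$. This vector is $\sigma$-invariant. By (U2),
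$$r-\sum_{l,m}\dim\Ext^1(X_l,X_m)=\langle\beta,\beta\rangle=\tfrac12(\pi\beta,\pi\beta)\leq0 .$$
So the Ext-quiver of $X_1,\dots,X_r$ has an arrow. Since $\sigma$ acts transitively on its vertices, an arrow starts at every vertex, and there is an oriented cycle.

Near $\bigoplus_lX_l$, the moduli space of $\wt$-semistable representations is \'etale locally the affine quotient of the Ext-quiver with dimension vector $(1,\dots,1)$ \cite{AL}. The cycle gives a non-constant invariant, so the moduli space has positive dimension. By Proposition \ref{prop:spec} (2), there are infinitely many $S$-equivalence classes of $\theta$-semistable $H$-modules of dimension vector $\pi(\beta)$. Infinitely many of their stable factors share a dimension vector. It lies in $\Q d$, as $\theta$ is generic for $d$.
\end{proof}

\begin{thm}\label{thm:Pi}
Let $d\in\Delta^\vee_+$.
\begin{itemize}
\item[(1)] If $d$ is indivisible and $\theta$ is generic for $d$, then there is a $\theta$-stable $\Pi$-module of dimension vector $d$.
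\item[(2)] If $d$ is real, then this module is unique up to isomorphism.
\item[(3)] If $d$ is imaginary, then $\Pi$ has infinitely many pairwise non-isomorphic bricks with a common dimension vector in $\Q d$.
\end{itemize}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:lift}, $d=\pi(\beta)$ for a positive root $\beta$ of $\wQ$, and $\beta$ is indivisible. Let $\eta$ be a rational weight for $\wQ$ with $\eta(\beta)=0$ and $\eta(\gamma)\neq0$ for $0<\gamma<\beta$.

Crawley-Boevey and Van den Bergh \cite{CBV} prove that the coefficients of the Kac polynomial of $\beta$ are Betti numbers of the moduli space of $\eta$-stable modules of dimension vector $\beta$ over the complex preprojective algebra. The polynomial is nonzero because $\beta$ is a root \cite{K1,K2}. So there is an $\eta$-stable module over $\mathbb C$, and hence over any algebraically closed field of characteristic zero.

If $\eta$ is chosen close enough to $\wt$, this module is $\wt$-semistable. Proposition \ref{prop:spec} (1) gives a $\theta$-semistable $\Pi$-module of dimension vector $d$, which is then $\theta$-stable.

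(2) This is clear if $d=e_j$. Otherwise choose $i$ with $(d,e_i)>0$. Then $\theta_i\neq0$, and $\theta r_i$ is generic for the smaller positive root $r_i(d)$. The claim follows by induction from Lemma \ref{lem:refl} (3).

(3) Write $d=r_{i_l}\cdots r_{i_1}(d')$ with $d'$ in the fundamental set. By Lemma \ref{lem:fund} and Theorem \ref{thm:H} (2), there are infinitely many $\theta$-stable $H$-modules with a common dimension vector in $\Q d'$, for some $\theta$ generic for $d'$. We regard them as $\Pi$-modules. A weight that is generic for an imaginary root vanishes on no $e_i$. So Lemma \ref{lem:refl} (3) can be applied at $i_1,\dots,i_l$ in turn, and it produces the required bricks.
\end{proof}

\section{An application to rank vectors}

We return to locally free modules and to the root system of $C$ itself. The examples of \cite{LS} show that the rank vector of a $\tau$-locally free module need not be a root. The following condition does force it to be one.

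\begin{cor}\label{cor:rank}
Let $M$ be an indecomposable locally free $H$-module with a filtration whose factors are all isomorphic to one brick $B$. Then $\rank M$ is a positive root of $C$. If it is real, then $M$ is rigid and $\tau$-locally free.
\end{cor}

\begin{proof}
By Theorem \ref{thm:root}, $\dv B\in\Delta^\vee_+$. If this root is real, then $M\cong\widehat B$ and Theorem \ref{thm:real} (1) applies.

Suppose that it is imaginary. Then a product of reflections $r_i$ takes $\dv M=D\,\rank M$ into the fundamental set. Since $Ds_i=r_iD$, the corresponding product of the $s_i$ takes $\rank M$ to a nonzero vector $\alpha\in\N^n$ with connected support and $C\alpha\leq0$. So $\rank M$ is a positive imaginary root of $C$.
\end{proof}

\begin{rem}
The hypothesis holds whenever $M$ is locally free, $\End(M)\cong K[x]/(x^m)$, and $M$ is free over this ring. Indeed, $M$ is then filtered by copies of $B=M/xM\cong x^{m-1}M$. The space $\End(B)$ embeds in the socle of $\End(M)$, so $B$ is a brick.
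\end{rem}

\begin{example}
Let $H$ be the string algebra of type $\widetilde C_{n-1}$ studied in \cite{HLS}, with $n\geq3$ and $D=\operatorname{diag}(2,1,\dots,1,2)$. The minimal positive imaginary root of $C$ is $\delta=(1,2,\dots,2,1)$, and that of $C^T$ is $\delta^\vee=(1,\dots,1)$. Thus $D\delta=2\delta^\vee$. The quiver $\wQ$ is of type $\widetilde D_{n+1}$.

By Theorems \ref{thm:root} and \ref{thm:real}, a brick over $H$ is either left finite or has dimension vector in $\N\delta^\vee$. In dimension vector $\delta^\vee$ the loops act by zero. So the only brick is the string module that passes once through each vertex. It is stable and is not locally free.

This example shows that the infinite family in Theorem \ref{thm:H} (2) need not occur at the indivisible root itself. It also shows why Proposition \ref{prop:sat} must allow dimension vectors that are not $\sigma$-invariant: no invariant dimension vector of $\wQ$ lies over $\delta^\vee$.
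\end{example}

\end{document}
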